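\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\mc}{\mathcal}
\newcommand{\mcb}{\mathcal{B}_{M,L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\expec}{\mathbb{E}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{corr}{Corollary}

\begin{document}
\title{A Short Proof that Sparse Regression Codes Attain the Gaussian Rate-Distortion Function and Excess-Distortion Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Venkataramanan and Tatikonda proved that sparse regression codes with minimum-distance encoding attain the Gaussian rate-distortion function and the optimal excess-distortion exponent. The second moment method fails for these codes at low rates, and their proof repairs it by counting only a special class of solutions. We show that the failure disappears after conditioning on one row of the design matrix. We keep the columns that have a prescribed correlation with the source, and then look for a sum of these columns whose component orthogonal to the source is short. The ordinary second moment method solves this problem at the optimal rate, and Gaussian concentration completes the proof. The argument also gives more. Sections of $L^b$ columns, where $L$ is the number of sections, suffice for every $b>0$, and a single sequence of codes attains the optimal exponent.
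\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} sparse regression code (SPARC) builds exponentially many codewords from a matrix of polynomial size. Barron and Joseph designed these codes for the Gaussian channel \cite{JB}, and they were applied to lossy compression in \cite{KRG,VJT,VST}. It is natural to ask whether such a compact codebook compresses as well as one with independent codewords.

For a source of variance $\sigma^2$ and squared-error distortion $D$, the benchmark is $R^*(D)=\frac12\log\frac{\sigma^2}{D}$. Venkataramanan, Joseph and Tatikonda \cite{VJT} showed that minimum-distance encoding achieves every rate above $\max\{R^*(D),\,1-D/\sigma^2\}$. Venkataramanan and Tatikonda \cite{VT} then removed the second term in the maximum, and obtained the optimal Gaussian excess-distortion exponent at all rates. This paper gives a short proof of both theorems of \cite{VT}, under weaker hypotheses. Beyond elementary probability, the only tool is the concentration inequality for Lipschitz functions of a Gaussian vector.

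We write $\norm{\cdot}$ for the Euclidean norm and $\norm{\cdot}_F$ for the Frobenius norm. For $\mathbf{x}\in\mathbb{R}^n$, let $\abs{\mathbf{x}}=\norm{\mathbf{x}}/\sqrt n$. Logarithms are natural, and asymptotic notation refers to $n\to\infty$.

\subsection{SPARCs with Optimal Encoding}

Let $\bA$ be an $n\times ML$ matrix of independent $\mc N(0,1)$ entries, with its columns divided into $L$ sections of size $M$. For a constant $c>0$, let $\mcb$ be the set of vectors $\beta\in\mathbb{R}^{ML}$ that have one entry equal to $c/\sqrt L$ in each section and zeros elsewhere. In particular $\norm{\beta}=c$. The codewords are the $M^L$ vectors $\bA\beta$. The source sequence $\bS\in\mathbb{R}^n$ is independent of $\bA$. The encoder sends a $\beta\in\mcb$ that minimizes $\norm{\bS-\bA\beta}$, and the decoder outputs $\bA\beta$.

A code of rate $R$ and parameter $b$ has $M=L^b$ and $M^L=e^{nR}$, with $L$ and $M$ rounded down to integers. We use these relations only through
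\begin{equation}
\log M=(b+o(1))\log L,\quad \frac nL=\Big(\frac bR+o(1)\Big)\log L.
\label{eq:nL}
\end{equation}
They imply $L=o(n)$ and $L=n^{1-o(1)}$.

\subsection{Overview of the Approach}

Consider, informally, a source sequence with $\abs{\bs}^2=\sigma^2$. Put $\tau=D/\sigma^2$ and $c^2=\sigma^2-D$. Suppose two codewords share a small fraction $\alpha$ of their columns. The probability that both are within distortion $D$ of $\bs$ then exceeds the product of the individual probabilities by a factor of about $e^{n(1-\tau)\alpha}$ \cite[Sec.~III]{VT}. Such pairs make up a fraction of about $e^{-nR\alpha}$ of all pairs. This is why the direct second moment method needs $R>1-\tau$.

The term linear in $\alpha$ comes from the direction of $\bs$, and that direction can be handled one column at a time. We split the rate as
\[
\frac12\log\frac1\tau=\frac{1-\tau}{2}+\frac{\tau-1-\log\tau}{2}.
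\]
The first part is spent on discarding columns. We keep only those whose component along $\bs$ has the value typical of a column in a nearby codeword. Every codeword built from the surviving columns then has the right component along $\bs$.

The second part is spent on making the orthogonal component short. That component is independent of the selection, and the target is now a ball centered at the origin. For a centered ball, the exponent of the excess factor is quadratic in $\alpha$, and the second moment is controlled at all overlaps by one inequality (Lemma~\ref{lem:ball}). A good codeword therefore exists with probability $e^{-o(n)}$. Concentration raises this to $1-o(1)$. Applied to many good codewords with disjoint columns, it gives a failure probability that is smaller than any exponential.

\subsection{Related Work}

The closest work is \cite{VT}. Following Coja-Oghlan and Zdeborov\'a \cite{CZ}, it counts the solutions that do not overlap too many other solutions. Showing that most solutions have this property requires large deviation estimates for all partial sums of a codeword, and a detailed study of the resulting rate functions. Suen's inequality then gives the exponent. The account in \cite[Ch.~6]{VTB} also rests on the second moment method and Suen's inequality. We use no lemma from these works, no restricted class of solutions, and no correlation inequality.

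Greedy encoders also reach $R^*(D)$ \cite{VST}. Reeves and Venkataramanan \cite{RV} recently gave a non-asymptotic analysis of them, including concentration of the residual norm. The codes shown there to reach $R^*(D)$ have coefficients that decay from section to section. Those results do not cover the equal coefficients of \cite{VT}, or the optimal exponent.

Several of our ingredients are borrowed. Selecting columns by their correlation with the source resembles the first step of the encoder in \cite{VST}. Combining a weak second moment bound with concentration is due to Frieze \cite{Frieze}. Conditioning before taking second moments is used for spin glasses in an external field by Bolthausen \cite{Bolt} and by Brennecke and Yau \cite{BY}. Obtaining a very small failure probability from many disjoint solutions goes back to Bollob\'as \cite{Boll}. The contribution here is the reduction to a centered ball, together with the observation that the ordinary second moment is sharp for the reduced problem.

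Section~\ref{sec:main} states the results. Section~\ref{sec:second} contains the reduction and the second moment bound, and Section~\ref{sec:proofs} deduces the theorems. Lemma~\ref{lem:ball} is proved in Section~\ref{sec:ball}.

\section{Main Results}\label{sec:main}

The probability of excess distortion, taken over $\bS$ and $\bA$, is
\[
P_{e,n}=P\Big(\min_{\beta\in\mcb}\abs{\bS-\bA\beta}^2>D\Big).
\]

\subsection{Rate-Distortion Trade-off}

\begin{thm}\label{thm:rd}
Let the source be ergodic with mean $0$ and variance $\sigma^2$. Let $D\in(0,\sigma^2)$, $R>R^*(D)$ and $b>0$. Then the SPARCs with rate $R$, parameter $b$ and $c^2=D(e^{2R}-1)$ satisfy $P_{e,n}\to0$.
\end{thm}

\emph{Remark}: Theorem 1 of \cite{VT} gives $P_{e,n}\to 0$ for $b>b_{min}(\sigma^2/D)$, where $b_{min}$ is the function recalled in the Appendix. The construction there also transmits a quantized value of $\abs{\bS}^2$ and adds a zero codeword. Neither is needed here.

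\subsection{Excess-Distortion Exponent}

\begin{thm}\label{thm:exp}
In the setting of Theorem~\ref{thm:rd}, let $\gamma>0$ satisfy $\sigma^2<\gamma^2<De^{2R}$. The bound
\begin{equation}
P_{e,n}\le P(\abs{\bS}^2\ge\gamma^2)+\exp(-n^{1+\theta})
\label{eq:main}
\end{equation}
holds for all sufficiently large $n$ in each of the following cases.

a) $b>0$ is arbitrary, $c^2=D(e^{2R}-1)$, and $\theta$ is a suitable positive constant depending on $R,D,b,\gamma$.

b) $\theta=3/2$, the constant $c$ is suitably chosen, and
\begin{equation}
b>\frac{3.5\,R}{R-\frac12(1-D/\gamma^2)}.
\label{eq:bcond}
\end{equation}
\end{thm}

\emph{Remark}: Theorem 2 of \cite{VT} assumes $b>\max\{2,\frac75b_{min}(\gamma^2/D)\}$, and its last term is $\exp(-\kappa n^{1+\theta})$ with universal constants $\kappa,\theta>0$. The Appendix checks that this assumption implies \eqref{eq:bcond}. So part b) contains that theorem, including the universality of the constants.

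For an i.i.d.\ $\mc N(0,\sigma^2)$ source, put
\[
E(v)=\frac12\Big(\frac{v}{\sigma^2}-1-\log\frac{v}{\sigma^2}\Big).
\]
Ihara and Kubo \cite{IK} proved that the largest excess-distortion exponent of any sequence of codes of rate $R>R^*(D)$ is $E(De^{2R})$.

\begin{corr}
For this source and every $b>0$, the codes of Theorem~\ref{thm:rd} attain the optimal exponent:
\[
\liminf_{n\to\infty}-\frac1n\log P_{e,n}\ge E(De^{2R}).
\]
\end{corr}
\begin{IEEEproof}
By Cram\'er's theorem, the first term on the right of \eqref{eq:main} is $e^{-n(E(\gamma^2)+o(1))}$, and the second is negligible in comparison. The codes in Theorem~\ref{thm:exp}a) do not depend on $\gamma$, so we may let $\gamma^2\uparrow De^{2R}$.
\end{IEEEproof}

\section{The Second Moment Method after Conditioning}\label{sec:second}

\subsection{Reduction to a Centered Ball}

Fix $a>\gamma$ with $a^2\le De^{2R}$, where $\gamma^2>\sigma^2>D$, and use the code with $c^2=a^2-D$. Define
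\[
\tau=\frac D{a^2},\quad I=\frac{\tau-1-\log\tau}{2},\quad \nu=b\Big(1-\frac{1-\tau}{2R}\Big).
\]
Then $c^2=a^2(1-\tau)$. Since $-\frac12\log\tau\le R$, we have $0<I\le R\nu/b$, and so $0<\nu<b$. Set
\[
\delta=\frac{b-\nu}{3}\Big(1-\frac{\gamma^2}{a^2}\Big),\quad
N=\lceil L^{\nu+\delta}\rceil,\quad J=\lceil L^{\delta}\rceil,
\]
and $\eta=\delta/(2\nu+2\delta)$. Then $N^{1-\eta}\ge L^{\nu+\delta/2}$, while \eqref{eq:nL} gives $e^{nI/L}\le L^{\nu+o(1)}$. Hence, for large $n$,
\begin{equation}
N^{1-\eta}\ge\max\{e^{nI/L},\,L^\nu\}.
\label{eq:N}
\end{equation}

For a fixed sequence $\bs$, let $\mc E(\bs)$ be the event that $\abs{\bs-\bA\beta}^2>D$ for every $\beta\in\mcb$. Then
\begin{equation}
P_{e,n}\le P(\abs{\bS}^2\ge\gamma^2)+\sup_{\abs{\bs}\le\gamma}P(\mc E(\bs)).
\label{eq:split}
\end{equation}
From now on $n$ is large, and all estimates are uniform over $\abs{\bs}\le\gamma$. By rotational invariance we may take $\bs=(\rho\sqrt n,0,\dots,0)$ with $0\le\rho\le\gamma$.

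Let $m=n-1$, and let $\bB$ consist of the last $m$ rows of $\bA$. Call a column of $\bA$ \emph{aligned} if its first entry lies in $[t,t+1]$, where
\[
t=\frac\rho a\sqrt{\frac{(1-\tau)n}{L}}.
\]
Call $\beta$ \emph{short} if $\norm{\bB\beta}^2\le c^2\tau m$. Alignment depends only on the first row of $\bA$. Shortness depends only on $\bB$, which is independent of that row.

\begin{lem}\label{lem:align}
a) With probability at least $2^{-L}$, every section contains at least $JN$ aligned columns.

b) There is a constant $D'\in(0,D)$ such that $\abs{\bs-\bA\beta}^2\le D'$ whenever $\beta$ is short and uses only aligned columns.
\end{lem}
\begin{IEEEproof}
a) By \eqref{eq:nL},
\[
\frac{(t+1)^2}{2}\le\Big(\frac{\gamma^2}{a^2}(b-\nu)+o(1)\Big)\log L.
\]
The number of aligned columns in a section is therefore binomial with mean at least
\[
\frac{Me^{-(t+1)^2/2}}{\sqrt{2\pi}}\ge L^{\nu+3\delta-o(1)}\ge2JN.
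\]
By Chebyshev's inequality, it is at least $JN$ with probability at least $1/2$. The sections are independent.

b) The first coordinate of $\bA\beta$ is within $c\sqrt L$ of $c\sqrt L\,t=\rho(1-\tau)\sqrt n$. Hence
\[
\abs{\bs-\bA\beta}^2\le\big(\gamma\tau+c\sqrt{L/n}\big)^2+c^2\tau.
\]
The right side tends to $\gamma^2\tau^2+a^2\tau(1-\tau)$, which is less than $a^2\tau=D$.
\end{IEEEproof}

\subsection{$\expec X^2$ versus $(\expec X)^2$}

We need the following estimates for centered balls.

\begin{lem}\label{lem:ball}
Let $m\ge2$ and $\alpha\in[0,1]$. Let $(W_i,W_i')$, $1\le i\le m$, be independent centered Gaussian pairs with unit variances and covariance $\alpha$. Then
\begin{align}
P(\norm{\bW}^2\le\tau m)&\ge\frac{e^{-mI}}{\sqrt{5m}},\label{eq:one}\\
P(\norm{\bW}^2\le\tau m,\ \norm{\bW'}^2\le\tau m)&\le e^{-2mI/(1+\alpha^2)}.\label{eq:two}
\end{align}
\end{lem}

A \emph{subdictionary} is a choice of $N$ column positions in each section. Fix one, and let $X$ be the number of short vectors among the $N^L$ vectors $\beta$ supported on it. Let $Y$ be the number of ordered pairs of these short vectors that share at least one column, including the pairs $(\beta,\beta)$. Vectors with disjoint supports are short independently of each other, so
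\begin{equation}
\expec X^2\le(\expec X)^2+\expec Y.
\label{eq:var}
\end{equation}

\begin{lem}\label{lem:second}
Let $\phi(\alpha)=2\alpha/(1+\alpha^2)$. Then
\begin{equation}
\frac{\expec Y}{(\expec X)^2}\le5n\sum_{r=1}^L\binom LrN^{-r[1-(1-\eta)\phi(r/L)]}.
\label{eq:Y}
\end{equation}
In particular, $P(X>0)\ge2^{-L}/(5n)$.
\end{lem}
\begin{IEEEproof}
The pairs $(\beta,\beta')$ that share exactly $r$ columns form a fraction at most $\binom LrN^{-r}$ of all pairs. For such a pair, Lemma~\ref{lem:ball} applies to $\bW=\bB\beta/c$ and $\bW'=\bB\beta'/c$ with $\alpha=r/L$. Using also \eqref{eq:N}, we get
\begin{align*}
\frac{P(\beta\text{ and }\beta'\text{ are short})}{P(\beta\text{ is short})^2}
&\le5n\exp\Big(\frac{2\alpha^2}{1+\alpha^2}\,nI\Big)\\
&\le5nN^{r(1-\eta)\phi(\alpha)}.
\end{align*}
Summing over $r$ gives \eqref{eq:Y}. Since $\phi\le1$, the sum in \eqref{eq:Y} is at most $2^L-1$. The last claim now follows from \eqref{eq:var} and $P(X>0)\ge(\expec X)^2/\expec X^2$.
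\end{IEEEproof}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{fact}[{\cite[Thm.~5.6]{BLM}}]\label{fact:conc}
If $\mathbf G$ is a standard Gaussian vector and $f$ is $1$-Lipschitz, then $P(f(\mathbf G)-\expec f(\mathbf G)\ge x)\le e^{-x^2/2}$ for all $x\ge0$.
\end{fact}

Let $\mc G_K$ be the event that $\mcb$ contains $K$ vectors with pairwise disjoint supports, each satisfying $\abs{\bs-\bA\beta}^2\le D'$.

\begin{lem}\label{lem:conc}
Let $\kappa=(\sqrt D-\sqrt{D'})^2/(4c^2)$. For every $K\ge1$,
\[
P(\mc E(\bs))\,P(\mc G_K)\le e^{-\kappa nK}.
\]
\end{lem}
\begin{IEEEproof}
Regard both events as sets of matrices, which we may assume nonempty. Take $\bA\in\mc G_K$, with associated vectors $\beta^1,\dots,\beta^K$, and take $\bA'\in\mc E(\bs)$. The vectors $\beta^k/c$ are orthonormal, and the triangle inequality gives $\abs{(\bA-\bA')\beta^k}\ge\sqrt D-\sqrt{D'}$. Hence
\[
\norm{\bA-\bA'}_F^2\ge\frac1{c^2}\sum_{k=1}^K\norm{(\bA-\bA')\beta^k}^2\ge4\kappa nK=:d^2.
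\]
Let $f$ be the Frobenius distance to $\mc G_K$, and let $\mu$ be its mean. Fact~\ref{fact:conc}, applied to $-f$ and to $f$, gives $P(\mc G_K)\le e^{-\mu^2/2}$ and $P(\mc E(\bs))\le e^{-(d-\mu)_+^2/2}$. Finally, $\mu^2+(d-\mu)_+^2\ge d^2/2$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:rd}}

Take $a^2=De^{2R}$ and any $\gamma\in(\sigma,a)$. Condition on a first row for which the event in Lemma~\ref{lem:align}a) holds, and choose a subdictionary of aligned columns. The conditioning does not change the law of $\bB$. By Lemma~\ref{lem:second}, the subdictionary supports a short vector with probability at least $2^{-L}/(5n)$. Lemma~\ref{lem:align} therefore gives
\[
P(\mc G_1)\ge\frac{4^{-L}}{5n}=e^{-o(n)}.
\]
By Lemma~\ref{lem:conc}, $P(\mc E(\bs))\le e^{-\kappa n+o(n)}$. The first term in \eqref{eq:split} tends to zero by the ergodic theorem. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:exp}}

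By \eqref{eq:split}, it suffices to show that $P(\mc E(\bs))\le\exp(-n^{1+\theta})$. In both parts we condition on the first row as above, and then apply Lemma~\ref{lem:conc} with a larger $K$.

\textbf{Part a).} Take $a^2=De^{2R}$. The aligned columns contain $J$ disjoint subdictionaries, and these involve independent parts of $\bB$. Applying Lemma~\ref{lem:second} to each of them gives
\[
P(\mc G_J)\ge2^{-L}\Big(\frac{2^{-L}}{5n}\Big)^J=e^{-o(nJ)}.
\]
Thus $P(\mc E(\bs))\le e^{-\kappa nJ/2}$. Since $J=n^{\delta-o(1)}$, we may take $\theta=\delta/2$.

\textbf{Part b).} By \eqref{eq:bcond}, we can choose $a>\gamma$ so close to $\gamma$ that $a^2\le De^{2R}$ and $\nu>7/2$. This time we find many disjoint short vectors in a single subdictionary of aligned columns.

Split the sum in \eqref{eq:Y} at $r=\eta L/2$. For smaller $r$ we have $\phi(r/L)\le\eta$, so by \eqref{eq:N} the $r$th term is at most $L^rN^{-(1-\eta)r}\le L^{(1-\nu)r}$. These terms sum to at most $2L^{1-\nu}$. Since $\phi\le1$, the remaining terms sum to at most $2^LN^{-\eta^2L/2}\le L^{1-\nu}$. Therefore
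\[
\frac{\expec Y}{(\expec X)^2}\le15nL^{1-\nu}=o(1).
\]
By \eqref{eq:var} and the inequalities of Chebyshev and Markov, with probability at least $1/2$ we have both $X\ge\expec X/2$ and $Y\le3\,\expec Y$.

Suppose this happens. At least $X/2$ of the short vectors overlap at most $2Y/X$ short vectors each, counting themselves. Pick one of these, delete all the vectors it overlaps, and repeat. The chosen vectors have disjoint supports, and their number is at least
\[
\frac{X^2}{4Y}\ge\frac{(\expec X)^2}{48\,\expec Y}\ge\frac{L^{\nu-1}}{720\,n}.
\]
So $P(\mc G_K)\ge2^{-L-1}$ for $K=\lceil L^{\nu-1}/(720n)\rceil=n^{\nu-2-o(1)}$. Lemma~\ref{lem:conc} now gives
\[
P(\mc E(\bs))\le2^{L+1}e^{-\kappa nK}\le\exp(-n^{5/2}),
\]
because $\nu-1>5/2$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:ball}}\label{sec:ball}

Let $k=m/2\ge1$. The variable $\norm{\bW}^2/2$ has the gamma density $y^{k-1}e^{-y}/\Gamma(k)$, and Stirling's formula gives $\Gamma(k+1)\le3\sqrt k\,(k/e)^k$. Bounding $e^{-y}$ below by $e^{-\tau k}$ on $[0,\tau k]$, we obtain
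\[
P(\norm{\bW}^2\le\tau m)\ge\frac{(\tau k)^ke^{-\tau k}}{\Gamma(k+1)}\ge\frac{e^{-mI}}{3\sqrt k}.
\]
This implies \eqref{eq:one}.

For \eqref{eq:two}, note that the vectors $(\bW\pm\bW')/\sqrt2$ are independent, with i.i.d.\ $\mc N(0,1\pm\alpha)$ entries. Their squared norms add up to $\norm{\bW}^2+\norm{\bW'}^2$. Hence, for any $\lambda\ge0$, the left side of \eqref{eq:two} is at most
\begin{multline}
e^{\lambda\tau m}\,\expec\, e^{-\lambda(\norm{\bW}^2+\norm{\bW'}^2)/2}\\
=e^{\lambda\tau m}\big[(1+\lambda)^2-\lambda^2\alpha^2\big]^{-m/2}.
\label{eq:chernoff}
\end{multline}
Put $q=2/(1+\alpha^2)\in[1,2]$ and $z=1/\tau-1$, and choose $\lambda=qz/2$. Since $1-\alpha^2=2(q-1)/q$,
\[
(1+\lambda)^2-\lambda^2\alpha^2=1+qz+\frac{q(q-1)}2z^2\ge(1+z)^q.
\]
The inequality is Taylor's theorem, as the third derivative of $(1+z)^q$ is nonpositive for $q\in[1,2]$ and $z\ge0$. So \eqref{eq:chernoff} is at most $e^{qm(1-\tau)/2}\,\tau^{qm/2}=e^{-qmI}$. \hfill\IEEEQED

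\appendix[Comparison of the Conditions on $b$]

For $1<x\le e^{2R}$, let $w=R-\frac12(1-1/x)>0$ and $y=2w\sqrt x/(x-1)$. The threshold in \cite{VT} is
\[
b_{min}(x)=\frac{20R\,x^4}{(1+1/x)^2(1-1/x)\big(\sqrt{1+y}-1\big)^2}.
\]
Since $(\sqrt{1+y}-1)^2\le y$, the denominator is at most $4(1-1/x)y=8w/\sqrt x\le8w$. Hence $b_{min}(x)\ge2.5R/w$. Taking $x=\gamma^2/D$ shows that $b>\frac75b_{min}(\gamma^2/D)$ implies \eqref{eq:bcond}.

\end{document}
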